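\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTIR}{\OPT^{\mathsf{IR}}}
\newcommand{\OPTS}{\OPT^{\mathsf{stable}}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Tight Bounds for Incentive-Aware Collaboration on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that knows how the tasks of strategic agents are related can lower their total workload by sending private recommendations. Haghtalab, Qiao and Yang showed that, on a weighted collaboration graph with $n$ vertices, this approximates the optimal individually rational workload within a factor of $O(n^{3/4})$. They proved a lower bound of $\Omega(n^{2/3})$ and conjectured that the exponent $3/4$ is correct.

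We prove the conjecture and determine the entire trade-off. Among graphs whose optimal individually rational workload is at most $k\ge2$ and whose edge weights are at least $\delta\in[0,1]$, the worst-case cost of the best persuasive signaling scheme is
\[
\Theta\Big(\min\Big\{n,\ \ n^{3/4}k^{1/2},\ \ k\sqrt n+(nk)^{2/3}\big(\tfrac{1-\delta}{\delta}\big)^{1/3}\Big\}\Big).
\]
Three signals attain this bound. We also answer their questions on the number of signals needed to compete with full information disclosure. Improving on the best stable solution can require $n-1$ signals, and $n$ always suffice. For a fixed number $q\ge3$ of signals, the worst-case ratio to the best stable solution is $n^{2/3+\Theta(2^{-q})}$.
\end{abstract}

\section{Introduction}

When agents pool data or effort, the cheapest way to meet everyone's needs is often to let a few well-placed agents do most of the work. Those agents may have no reason to comply. If two of them help each other, each can cut back and still meet its own goal, at the expense of everyone who depends on them. As a result, the best stable collaboration can be more expensive than the optimum by a factor linear in the number of agents~\cite{BHPS21}.

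Haghtalab, Qiao and Yang~\cite{HQY25} proposed to reduce this loss through information design. In their model the network of tasks is public, but only the platform knows which agent holds which task. The platform commits to a random rule for privately recommending effort levels. The rule is \emph{persuasive} if following it is a best response for every agent.

The following example from~\cite[Appendix C.2]{HQY25} marks the limit of their analysis. Two \emph{centers} are joined by an edge of weight $1$. The remaining $n-2$ vertices, the \emph{leaves}, form a clique with edge weight $n^{-3/4}$, and each leaf is joined to each center with weight $1/2$. One unit of effort from each center satisfies everybody. Yet the best known persuasive scheme has cost of order $n^{3/4}$, and it was conjectured that no scheme does better.

This example, and the other problems left open in~\cite{HQY25}, lead to two questions.
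\begin{enumerate}
\item[(1)] What is the worst-case cost of persuasion, as a function of the number of agents, the optimal workload and the smallest edge weight?
\item[(2)] How many distinct signals does the platform need in order to beat, or to approximate, the best outcome under full disclosure?
\end{enumerate}

\subsection{Our Contribution}

Write $\OPT$ for the least total workload of a feasible collaboration. Write $\OPTIR$ and $\OPTS$ for the least workload when individual rationality, respectively stability, is also required. For $k\ge2$ and $\delta\in[0,1]$, let $\mathcal G(n,k,\delta)$ be the class of graphs with at most $n$ vertices, $\OPTIR\le k$, and all nonzero edge weights at least $\delta$. Define
\[
U(n,k,\delta)=\min\Big\{n,\ \ n^{3/4}k^{1/2},\ \ k\sqrt n+(nk)^{2/3}\Big(\frac{1-\delta}{\delta}\Big)^{1/3}\Big\},
\]
where the last term is $+\infty$ if $\delta=0$. Our main theorem answers question (1).

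\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for all $n\ge1$, $k\ge2$ and $\delta\in[0,1]$.
\begin{enumerate}
\item[(a)] Every graph in $\mathcal G(n,k,\delta)$ has a persuasive scheme with at most three signals and cost at most $8\,U(n,k,\delta)$.
\item[(b)] On some graph in $\mathcal G(n,k,\delta)$, every persuasive scheme has cost at least $c\,U(n,k,\delta)$.
\end{enumerate}
\end{theorem}

In particular, the worst-case approximation ratio to $\OPTIR$ is as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Smallest edge weight & Bounds in~\cite{HQY25} & Theorem~\ref{thm:main}\\
\midrule
$0\le\delta\le n^{-1/4}$ & $\Omega(n^{2/3})$, \ $O(n^{3/4})$ & $\Theta(n^{3/4})$\\
$n^{-1/4}\le\delta\le1/2$ & $\Omega(n^{2/3})$, \ $O(n^{2/3}\delta^{-1/3})$ & $\Theta(n^{2/3}\delta^{-1/3})$\\
$1/2<\delta\le1-n^{-1/2}$ & $\Omega(\sqrt n)$, \ $O(n^{2/3})$ & $\Theta(n^{2/3}(1-\delta)^{1/3})$\\
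$1-n^{-1/2}\le\delta<1$ & $\Omega(\sqrt n)$, \ $O(n^{2/3})$ & $\Theta(\sqrt n)$\\
$\delta=1$ & $\Theta(\sqrt n)$ & $\Theta(\sqrt n)$\\
\bottomrule
\end{tabular}
\end{center}
The $\Omega(n^{3/4})$ bound holds on the very graph described above (Corollary~\ref{cor:conj}).

We turn to question (2). It is shown in~\cite[Theorem 1.4]{HQY25} that $n+1$ signals suffice to beat $\OPTS$ whenever $\OPTIR<\OPTS$. On the basis of numerical experiments with two and three signals, it is conjectured there that no constant number suffices. We determine the number up to an additive one.

\begin{theorem}\label{thm:signals}
If $\OPT<\OPTS$, then some persuasive scheme with at most $n$ signals has cost below $\OPTS$. Conversely, for every $n\ge6$ there is an $n$-vertex graph with $\OPTIR<\OPTS$ on which every persuasive scheme of cost at most $\OPTS$ uses at least $n-1$ signals.
\end{theorem}

Appendix C.1 of~\cite{HQY25} leaves open whether constantly many signals can at least achieve cost $O(\OPTS)$. They cannot, and the loss is polynomial. For an integer $J\ge1$, let
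\[
\gamma_J=\frac{2^J-1}{3\cdot2^J-2},\qquad\text{so that}\qquad 1-\gamma_J=\frac23+\frac1{9\cdot2^J-6}.
\]

\begin{theorem}\label{thm:few}
Fix $J\ge1$.
\begin{enumerate}
\item[(a)] Every $n$-vertex graph has a persuasive scheme with at most $J+2$ signals and cost at most $16J\,n^{1-\gamma_J}(\OPTS)^{\gamma_J}$.
\item[(b)] For all large $n$, there is an $n$-vertex graph with $\OPTS\le2J+2$ on which every persuasive scheme with at most $J+1$ signals has cost $\Omega_J(n^{1-\gamma_J})$.
\end{enumerate}
\end{theorem}

\subsection{Related Works}

\paragraph{Collaboration among strategic agents.}
Blum, Haghtalab, Phillips and Shao~\cite{BHPS21} studied stable collaboration in federated learning and showed that its price of stability can be large. Stable solutions are the Nash equilibria of the network public goods game of Bramoull\'e and Kranton~\cite{BK07}. Its weighted version has a quadratic potential~\cite{BKD14}.

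The closest work is~\cite{HQY25}, and we know of no later progress on its open problems. We use its model and its characterization of persuasiveness. We also use its idea of mixing three signaling plans, its method of testing the incentive constraints against functions of the signal, and its hard instances built from centers and cliques of leaves. Theorem~\ref{thm:main}(a) is already in~\cite{HQY25}, up to the constant, when $\delta$ is bounded away from $1$ or equal to $1$. Theorem~\ref{thm:main}(b) is there for $\delta=1$, and for $\delta=1/2$ with constant $k$. Our proofs cover these cases as well.

\paragraph{Information design.}
The model is a multi-receiver version of Bayesian persuasion~\cite{KG11,AB19}. In games with linear best responses, it is standard to extract first- and second-moment conditions from the obedience constraints~\cite{BM13}, and affine dual certificates are used in~\cite{SY}. Our lower bounds start from such moment conditions. The new step is to derive from them a rigidity statement, which then controls the agents who are asked for nearly full effort.

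\subsection{Structure of the paper}
Section~\ref{sec:model} gives the model, Section~\ref{sec:overview} the basic tools and an overview, and Section~\ref{sec:discussion} the questions that remain. Section~\ref{sec:upper} proves part (a) of Theorems~\ref{thm:main} and~\ref{thm:few}, and Section~\ref{sec:lower} proves part (b) of both. Section~\ref{sec:signals} proves Theorem~\ref{thm:signals}.

\section{Model}\label{sec:model}

\subsection{Collaboration system and benchmarks}
A weighted graph on a set $V$ of $n$ tasks is a symmetric matrix $W\in[0,1]^{V\times V}$ with unit diagonal. Under an effort vector $\theta\in\R_{\ge0}^V$, task $v$ receives $(W\theta)_v$. The vector is
\begin{itemize}
\item \emph{feasible} if $W\theta\ge\one$;
\item \emph{individually rational} (IR) if $\theta\le\one$;
\item \emph{stable} if it is feasible and $(W\theta)_v=1$ whenever $\theta_v>0$.
\end{itemize}
The benchmarks $\OPT\le\OPTIR\le\OPTS$ are the minima of $\|\theta\|_1$ over feasible vectors, feasible IR vectors and stable vectors. Stable vectors exist, since any maximizer of $\|\theta\|_1-\frac12\theta^\top W\theta$ on $\R^V_{\ge0}$ is one.

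The \emph{degree} of $v$ is $(W\one)_v$, which includes the diagonal entry. We write $d=\one^\top W\one/n\ge1$ for the average degree and $\one_S$ for the indicator vector of a set $S$.

\subsection{Information design and signaling schemes}
Agents are matched to tasks by a uniformly random bijection that only the platform sees. The platform privately sends each agent a recommended effort, or \emph{signal}, from a finite subset of $[0,1]$. A scheme is persuasive if each recommendation is the least effort that gives the agent a conditional expected total of at least $1$, assuming the others obey. Its cost is the expected sum of the recommendations.

We use the following reformulation throughout.

\begin{lemma}[{\cite[Lemmas 2.1 and 3.2]{HQY25}}]\label{lem:hqy}
Without changing the cost or the set of signals, a persuasive scheme can be taken to be a finitely supported distribution over labelings $s\in[0,1]^V$. Such a distribution has $\Cost=\E\|s\|_1$. It is persuasive if and only if the \emph{slacks}
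\[
\Delta_a=\E\sum_{v:\,s_v=a}\big((Ws)_v-1\big)
\]
satisfy $\Delta_0\ge0$ and $\Delta_a=0$ for every $a>0$.
\end{lemma}

For example, a stable vector is a deterministic persuasive scheme. So is the \emph{no-information scheme}, which labels every vertex with $1/d$ and costs $n/d$. When we count signals, we include the value $0$ if it is used.

\section{Technical Overview and Structural Results}\label{sec:overview}

\subsection{Structural results}
All our lower bounds use persuasiveness only through the next lemma.

\begin{lemma}\label{lem:moments}
Every persuasive scheme satisfies
\begin{align}
\E[\one^\top Ws]&\ge n,\label{eq:first}\\
\E[s^\top Ws]&=\E\|s\|_1,\label{eq:second}\\
\E\sum_{v:\,s_v\ge1-\tau}\big((Ws)_v-1\big)&=0\qquad\text{for every }\tau\in(0,1).\label{eq:high}
\end{align}
In particular, its cost is at least $1$.
\end{lemma}
\begin{proof}
The three statements say that $\sum_a\Delta_a\ge0$, $\sum_aa\Delta_a=0$ and $\sum_{a\ge1-\tau}\Delta_a=0$. The last claim follows from~\eqref{eq:first} and $\one^\top Ws\le n\|s\|_1$.
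\end{proof}

For upper bounds it is convenient to postpone normalization. A \emph{plan} is a finitely supported nonnegative measure on labelings. Its cost and slacks are defined as for schemes, so they are linear in the plan. Its \emph{total slack} $\Delta=\sum_a\Delta_a$ is the integral of $\one^\top Ws-n$. A plan is \emph{balanced} if $\Delta_a=0$ for all $a>0$. By Lemma~\ref{lem:hqy}, a balanced plan with mass at least $1$ and $\Delta\ge0$ becomes persuasive after normalization, and normalizing does not increase its cost.

\subsection{Overview of upper bounds}
As in~\cite{HQY25}, we round a good solution and give the chosen vertices a signal close to $1$. These vertices then have positive slack. We cancel it by occasionally giving the same signal to a nearly independent set. This makes the total slack negative, which a third signal repairs.

For weights near $1$, the gain comes from the fact that a \emph{maximal} independent set supplies at least $\delta$ to every vertex. The deficit left to repair therefore shrinks with $1-\delta$. For Theorem~\ref{thm:few}(a), we round a stable solution to a short ladder of signals approaching $1$ and balance each rung separately.

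\subsection{Overview of lower bounds}
Consider the example from the introduction. Let $z$ be the part of a leaf's demand that the centers leave unmet, and let $\sigma$ be the amount supplied by the clique of leaves. Suppose that a scheme costs $\rho n$. Up to errors of order $\rho$, conditions~\eqref{eq:first} and~\eqref{eq:second} read $\E[\sigma-z]\ge0$ and $\E[\sigma(1-2z+\sigma)]\le0$. Their difference is a sum of two nonnegative terms:
\[
\E\big[(\sigma-z)^2+z(1-z)\big]=O(\rho).
\]
So, apart from an event of probability $O(\rho)$, the leaves nearly make up what the centers leave unmet. Moreover, in a cheap scheme the centers usually have signals $1-O(\rho)$.

The centers then contribute $\Omega(1)$ to~\eqref{eq:high} with $\tau=O(\rho)$. Only leaves that have a high signal and receive almost no help can cancel this. Such leaves occur only in the exceptional event. There are $O(\rho n^{3/4})$ of them at a time, and each cancels $O(\rho)$. Hence $\rho^3n^{3/4}=\Omega(1)$, that is, $\rho=\Omega(n^{-1/4})$. Lemma~\ref{lem:rigid} makes this argument precise for a family of graphs that yields both Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:few}(b).

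Theorem~\ref{thm:signals} uses~\eqref{eq:first} and~\eqref{eq:second} differently. We build a graph on which they force every cheap scheme to concentrate near one vector, and that vector has $n-1$ distinct entries.

\section{Discussion and Future Directions}\label{sec:discussion}

\paragraph{One more signal.}
Theorems~\ref{thm:signals} and~\ref{thm:few} each leave a gap of one signal. We do not know whether $n-1$ signals always suffice to beat $\OPTS$. For $q\ge3$ signals, we place the exponent of the worst-case ratio to $\OPTS$ between $1-\gamma_{q-1}$ and $1-\gamma_{q-2}$, but we do not determine it exactly.

\paragraph{Beyond the worst case.}
Theorem~\ref{thm:main} compares schemes with $\OPTIR$ on the worst graph. It remains open how well the cheapest persuasive scheme of a \emph{given} graph can be approximated in polynomial time. By Theorem~\ref{thm:few}(b), a constant-factor approximation cannot use a bounded number of signals.

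\section{Upper Bounds for Weighted Graphs}\label{sec:upper}

Fix an optimal feasible IR vector $\theta^\star$. Let $S$ contain each vertex $v$ independently with probability $\theta^\star_v$.

\subsection{Repairing the total slack}
The following lemma isolates the role of the third signal in~\cite[Lemma 7.1]{HQY25}.

\begin{lemma}\label{lem:repair}
Let $0<u\le1/8$, and suppose that $\OPTIR\le un$ and $d\le1/(8u)$. Let $P$ be a balanced plan with mass at least $1$ and total slack at least $-Z$, where $Z\ge0$. Then there is a persuasive scheme of cost at most $\Cost(P)+2Z$. It uses only the signals of $P$, the signal $0$, and one further signal.
\end{lemma}
\begin{proof}
Put $K=\OPTIR$, $T=V\setminus S$ and $\alpha=\E|T|/\E[\one_T^\top W\one_T]$. Then $1\ge\alpha\ge(n-K)/(nd)\ge7u$. Let $Q$ be the distribution of $\alpha\one_T$. It is balanced by the choice of $\alpha$, and it costs at most $\alpha n$. Since $\theta^\star$ is feasible,
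\begin{align*}
\Delta_0(Q)&=\alpha\sum_v(1-\theta^\star_v)\sum_{v'\ne v}W_{vv'}\theta^\star_{v'}-K
\ge\alpha\sum_v(1-\theta_v^\star)^2-K\\
&\ge\alpha(n-2K)-K\ge\Big(\frac34-\frac17\Big)\alpha n\ge\frac{\alpha n}2.
\end{align*}
Add $Q$ to $P$ with weight $2Z/(\alpha n)$ and normalize.
\end{proof}

\subsection{Approximating $\OPTIR$}
Here and in Section~\ref{sec:all}, we write
\begin{equation}\label{eq:u}
\kappa=\frac k{\sqrt n},\qquad\lambda=\frac{1-\delta}\delta,\qquad
u=\frac{U(n,k,\delta)}n=\min\big\{1,\ \kappa^{1/2},\ \kappa+(\kappa^2\lambda)^{1/3}\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $U$ is nondecreasing in $n$, we may assume that the graph has exactly $n$ vertices. If $u>1/8$ or $d>1/(8u)$, the no-information scheme costs at most $8un$. Assume otherwise. Then $\kappa\le u$, so $K:=\OPTIR\le k\le un$ and $k^2\le u^2n$.

We will choose a random set $I$ with $\mu=\E|I|>0$ and a number $\eta\in[0,1]$ such that, with $p=k^2/(u\mu)$,
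\begin{equation}\label{eq:I}
\E[\one_I^\top W\one_I]\le(1+u)\mu,\qquad\E[\one^\top W\one_I]\ge(1-\eta)n,\qquad p(2u+\eta)\le u/2.
\end{equation}
Given these, let $P$ be the plan that uses $a\one_S$ with weight $1$ and $a\one_I$ with weight $p$, where
\[
a=\frac{K+p\mu}{\E[\one_S^\top W\one_S]+p\,\E[\one_I^\top W\one_I]}\in(0,1].
\]
This value makes $P$ balanced. As $\E[\one_S^\top W\one_S]\le K+K^2$, we have $1-a\le(K^2+pu\mu)/(p\mu)\le2u$. Therefore
\[
\Cost(P)\le k+k^2/u\le2un,\qquad\Delta(P)\ge-2un-p(2u+\eta)n\ge-\tfrac52un.
\]
Lemma~\ref{lem:repair} now gives a scheme with at most three signals and cost at most $7un$. It remains to arrange~\eqref{eq:I}.

\emph{Case 1: $u=\kappa^{1/2}$.} Include each vertex in $I$ independently with probability $u/d$, and take $\eta=1$. Then $\mu=un/d\ge8u^2n$ and $\E[\one_I^\top W\one_I]=\mu+(u/d)^2n(d-1)\le(1+u)\mu$. Also $p\le\kappa^2/(8u^3)=u/8$, which gives the last condition.

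\emph{Case 2: $u=\kappa+(\kappa^2\lambda)^{1/3}$.} Here $\delta>0$, and $W$ has at most $nd/\delta$ nonzero entries, counting the diagonal. By Tur\'an's theorem, there is an independent set of size at least $\delta n/d\ge8\delta un$. Extend it to a maximal independent set $I$. Then $\one_I^\top W\one_I=\mu$ and $W\one_I\ge\delta\one$, so we take $\eta=1-\delta$. Using $1/\delta=1+\lambda$,
\[
p(2u+\eta)\le\frac{\kappa^2}{8u^2}\big(2u(1+\lambda)+\lambda\big)\le\frac14\Big(\frac{\kappa^2}u+\frac{\kappa^2\lambda}{u^2}\Big)\le\frac u2.\qedhere
\]
\end{proof}

\subsection{Approximating $\OPTS$ with few signals}

\begin{proof}[Proof of Theorem~\ref{thm:few}(a)]
Let $\theta$ be a stable vector with $K:=\|\theta\|_1=\OPTS$, and now put $u=(K/n)^{\gamma_J}$. Note that $K\le u^3n$, because $\gamma_J\le1/3$. If $u>1/16$ or $d>1/(8u)$, the no-information scheme costs at most $16un$. Assume otherwise.

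Since $1/\gamma_J=2+1/(1-2^{-J})$, the number $\Lambda=K/(u^2n)$ equals $u^{1/(1-2^{-J})}$. For $0\le j\le J$, set $\eps_j=\Lambda^{1-2^{-j}}$ and $a_j=1-\eps_j$. Then
\[
a_0=0,\qquad a_1\ge3/4,\qquad a_J=1-u,\qquad\eps_j^2=\Lambda\eps_{j-1}\quad(1\le j\le J).
\]

\paragraph{Rounding.}
Let $y=(1-u)\theta$. Independently for each $v$ with $a_{j-1}<y_v\le a_j$, label $v$ with $a_j$ with probability $y_v/a_j$. All other labels are $0$. This plan has mean $y$, so it costs at most $K$ and has total slack at least $-un$.

Consider a vertex $v$ with $a_{j-1}<y_v\le a_j$. By stability, its expected input from the other vertices is $(1-u)(1-\theta_v)=1-u-y_v\in[0,\eps_{j-1}]$. Conditioned on $s_v=a_j$, the mean of $(Ws)_v-1$ therefore lies in $[-\eps_{j-1},\eps_{j-1}]$. It follows that $|\Delta_{a_j}|\le2K\eps_{j-1}$.

\paragraph{Balancing each signal.}
Suppose $\Delta_{a_j}>0$. Consider the plan that labels each vertex with $a_j$ independently with probability $\pi=\eps_j/(2d)$, and with $0$ otherwise. Its slack at $a_j$ is at most
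\[
\pi n(\pi d-\eps_j)=-\frac{n\eps_j^2}{4d}\le-2un\Lambda\eps_{j-1}=-\frac{2K\eps_{j-1}}u.
\]
Adding it with a suitable weight of at most $u$ cancels $\Delta_{a_j}$.

Suppose $\Delta_{a_j}<0$. Since $\theta\le\one$, we have $n(d-1)\ge(W\one-\one)^\top\theta\ge n-K$, so $d\ge31/16$. Labeling every vertex with $a_j$ thus has slack $n(a_jd-1)\ge n/4$. A suitable weight of at most $8K/n\le u$ cancels $\Delta_{a_j}$.

Each correction adds at most $un$ to the cost, lowers the total slack by at most $un$, and affects no other positive signal. The result is a balanced plan with cost at most $(J+1)un$ and total slack at least $-(J+1)un$. Lemma~\ref{lem:repair} gives a scheme with at most $J+2$ signals and cost at most $3(J+1)un\le16Jun$.
\end{proof}

\section{Lower Bounds for Weighted Graphs}\label{sec:lower}

\subsection{Block graphs and their rigidity}

\begin{definition}
A \emph{block graph} consists of a set $C$ of $k$ \emph{centers}, with arbitrary weights among them, and $m$ disjoint \emph{blocks} of $r$ \emph{leaves} each. Leaves in the same block are joined with weight $w\in(0,1]$. Leaves in different blocks are not joined. Each block $B$ has a vector $b_B\in[0,1]^C$ with $\|b_B\|_1\le2$, and every leaf of $B$ is joined to center $c$ with weight $b_{B,c}$. We put
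\[
N=mr,\qquad D=rw,\qquad\zeta=\max_B\,(\|b_B\|_1-1)^+.
\]
\end{definition}

For a labeling $s$, let $x$ be its restriction to $C$, and define
\[
z_B=1-\langle b_B,x\rangle\in[-\zeta,1],\qquad S_B=\sum_{v\in B}s_v,\qquad\sigma_B=wS_B,\qquad R_B=\sum_{v\in B}s_v^2.
\]
Every leaf $v\in B$ satisfies
\begin{equation}\label{eq:leaf}
(Ws)_v-1=\sigma_B-z_B+(1-w)s_v.
\end{equation}
Call a leaf \emph{$\tau$-deficient} if $s_v\ge1-\tau$ and $(Ws)_v<1$. These are the only leaves that contribute negatively to~\eqref{eq:high}. Since $(Ws)_v\ge s_v$, every term of~\eqref{eq:high} is at least $-\tau$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\rho>0$ and $\psi=5\rho+2\zeta$ satisfy
\begin{equation}\label{eq:hyp}
\psi\le10^{-3},\qquad D\rho\le1/100,\qquad\max\{k^2,Dk\}\le\rho N.
\end{equation}
Draw $s$ from a persuasive scheme of cost at most $\rho N$. Independently, draw a uniformly random block $B$.
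\begin{enumerate}
\item[(i)] We have $\Pr[z_B>1/2]\le1/10$ and $\E\big[z_B^+\cdot\one[z_B\le1/2]\big]\le2\psi$.
\item[(ii)] For $0<\tau\le1/100$, the expected number of $\tau$-deficient leaves in the graph is at most $2\rho N$. If $w<1$, it is also at most
\[
\frac{2\psi N(w+2\tau)}{(1-w)D}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the restriction of $W$ to $C\times C$. Summing~\eqref{eq:leaf} over the leaves and adding the terms of the centers gives
\begin{align*}
\one^\top Ws-n&=\sum_B\big[r(\sigma_B-z_B)+(1-w+\|b_B\|_1)S_B\big]+\one^\top Ax-k\\
&\le r\sum_B(\sigma_B-z_B)+3\|s\|_1+k^2.
\end{align*}
Expanding the quadratic form and using $DS_B=r\sigma_B$ gives
\begin{align*}
D\big(s^\top Ws-\|s\|_1\big)&=D\sum_B\big[S_B(1-2z_B+\sigma_B)+(1-w)R_B\big]+D\big(x^\top Ax-\|x\|_1\big)\\
&\ge r\sum_B\big[\sigma_B(1-2z_B+\sigma_B)+w(1-w)R_B\big]-Dk.
\end{align*}
Take expectations, divide by $N$, and apply~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:hyp}. Dropping the subscript of the random block, we obtain
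\[
\E[z-\sigma]\le4\rho,\qquad\E\big[\sigma(1-2z+\sigma)+w(1-w)R\big]\le\rho.
\]
We add these inequalities and use the identity $z-\sigma+\sigma(1-2z+\sigma)=(\sigma-z)^2+z(1-z)$. Since $z(1-z)\ge z^+(1-z^+)-2\zeta$, we get
\begin{equation}\label{eq:psi}
\E[\Psi]\le\psi,\qquad\text{where }\Psi=(\sigma-z)^2+z^+(1-z^+)+w(1-w)R.
\end{equation}
All three terms of $\Psi$ are nonnegative.

(i) The cost bound gives $\E[\sigma]\le w\rho N/m=D\rho\le1/100$. Hence
\[
\E[z^+]\le\E[\sigma]+\E|\sigma-z|\le1/100+\sqrt\psi\le1/20,
\]
and Markov's inequality gives the first claim. The second holds because $z^+\le2z^+(1-z^+)$ when $z\le1/2$.

(ii) There are at most $2\|s\|_1$ deficient leaves, which gives the first bound. For the second, suppose that a block contains a deficient leaf $v$. By~\eqref{eq:leaf}, $z-\sigma>(1-w)s_v$ in that block. Therefore
\[
\Psi\ge(1-w)^2s_v^2+w(1-w)s_v^2=(1-w)s_v^2\ge(1-w)/2.
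\]
By~\eqref{eq:psi}, the expected number of such blocks is at most $2\psi m/(1-w)$. If a block has $t\ge1$ deficient leaves, then each of them receives at least $(1-\tau)(1+w(t-1))$, and this must be less than $1$. Thus $t\le1+2\tau/w$. Finally, $m(1+2\tau/w)=N(w+2\tau)/D$.
\end{proof}

\subsection{Centers that form a clique}
Call a block graph \emph{even} if its $k\ge2$ centers form a unit-weight clique, every $b_B$ is a probability vector, and the average of the $b_B$ is uniform on $C$. An even block graph has $\zeta=0$. It also has $\OPTIR\le k$, since one unit of effort from each center is feasible.

\begin{proposition}\label{prop:clique}
Suppose that an even block graph has a persuasive scheme of cost at most $\rho N$, where $0<\rho\le10^{-4}$, $D\rho\le1/100$ and $\max\{k^2,Dk\}\le\rho N$. Then
\begin{align}
k^2&\le1000\,\rho^2N,\label{eq:A}\\
(1-w)Dk^2&\le5000\,\rho^2N(w+200\rho).\label{eq:B}
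\end{align}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:rigid} with $\psi=5\rho$ and $\tau=100\rho$. Given the random block $B$, draw a center $c$ from $b_B$. Then $c$ is uniform on $C$ and independent of $s$, and $\E[1-x_c\mid s,B]=z_B$. By part (i) and Markov's inequality,
\[
\Pr[x_c<1-\tau]\le\frac1{10}+\frac{2\psi}\tau=\frac15.
\]
So the number $H$ of centers with signal at least $1-\tau$ has $\E H\ge4k/5$.

These centers contribute at least $H((1-\tau)H-1)$ to the sum in~\eqref{eq:high}. The function $y\mapsto y((1-\tau)y-1)$ is convex, and it is increasing for $y\ge1$. By Jensen's inequality and $k\ge2$, their expected contribution is at least
\[
0.8k\,(0.99\cdot0.8k-1)\ge k^2/5.
\]
By~\eqref{eq:high}, the expected number of $\tau$-deficient leaves is therefore at least $k^2/(5\tau)=k^2/(500\rho)$. The two bounds in part (ii) now give~\eqref{eq:A} and~\eqref{eq:B}. The latter is trivial when $w=1$.
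\end{proof}

\begin{corollary}[Conjectured in {\cite[Appendix C.2]{HQY25}}]\label{cor:conj}
For all large $n$, every persuasive scheme on the graph from the introduction costs at least $n^{3/4}/400$, whereas $\OPTIR\le2$.
\end{corollary}
\begin{proof}
The graph is an even block graph with $k=2$, $m=1$, $N=n-2$, $w=n^{-3/4}$ and $n^{1/4}/2\le D\le n^{1/4}$. For large $n$, the value $\rho=n^{-1/4}/200$ satisfies the numerical hypotheses of Proposition~\ref{prop:clique}. The left side of~\eqref{eq:B} is at least $n^{1/4}$, and the right side is at most $n^{1/4}/4$. So no persuasive scheme has cost at most $\rho N$, and $\rho N\ge n^{3/4}/400$.
\end{proof}

\subsection{All values of $k$ and $\delta$}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We use the notation~\eqref{eq:u}. Every persuasive scheme costs at least $1$, so we may assume $n\ge4\cdot10^6$. Replacing $k$ by $\lfloor\min\{k,\sqrt n/1000\}\rfloor$ shrinks the class of graphs and lowers $u$ by a factor of at most $2000$. Hence we may assume that $k\ge2$ is an integer and $\kappa\le10^{-3}$.

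Given $r$ and $w$, consider the even block graph with $m=k\lfloor(n-k)/(kr)\rfloor$ blocks in which each center has $m/k$ blocks of its own, joined to it with weight $1$. It belongs to $\mathcal G(n,k,\delta)$ if $w\ge\delta$. In both cases below $kr\le n/4$, so $n/2\le N\le n$.

\paragraph{Case 1: $u\le40\kappa$.}
Take $r=w=1$, which gives the $k$-star graph of~\cite{HQY25}, and take $\rho=\kappa/100$. The numerical hypotheses of Proposition~\ref{prop:clique} hold, since $D=1$ and $k^2=\kappa^2n\le\kappa n/200\le\rho N$. Inequality~\eqref{eq:A} would give $k^2\le k^2/10$. So every persuasive scheme costs more than $\rho N\ge un/8000$.

\paragraph{Case 2: $u>40\kappa$.}
From~\eqref{eq:u} we obtain
\[
u\le\kappa^{1/2}<1/25,\qquad u^4\le\kappa^2,\qquad u^3\le8\kappa^2\lambda,\qquad u^2n\ge1600k^2.
\]
In particular $\delta<1$. Take
\[
w=\max\{\delta,u\}<1,\qquad r=\Big\lceil\frac1{uw}\Big\rceil,\qquad\rho=\frac u{400}.
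\]
Then $1/u\le D\le2/u$ and $kr\le2k/u^2\le n/4$. Also $\rho\le10^{-4}$, $D\rho\le1/200$, and
\[
\max\{k^2,Dk\}\le2k^2/u\le un/800\le\rho N.
\]
Suppose that some persuasive scheme costs at most $\rho N$. Since $w+200\rho\le2w$, inequality~\eqref{eq:B} gives $(1-w)k^2/u\le u^2nw/16$. Equivalently,
\[
\frac w{1-w}\ge\frac{16\kappa^2}{u^3}.
\]
On the other hand,
\[
\frac w{1-w}=\max\Big\{\frac1\lambda,\ \frac u{1-u}\Big\}\le\max\Big\{\frac{8\kappa^2}{u^3},\ 2u\Big\}=\frac{8\kappa^2}{u^3}.
\]
This is a contradiction, so every persuasive scheme costs more than $\rho N\ge un/800$.
\end{proof}

\subsection{Centers at several scales}

\begin{proof}[Proof of Theorem~\ref{thm:few}(b)]
Asymptotic notation refers to $n\to\infty$ with $J$ fixed. Put
\[
q=J+1,\qquad k=2q,\qquad N=n-k,\qquad c_0=\frac1{10^4q},\qquad u=N^{-\gamma_J}.
\]
Let $\Lambda=1/(u^2N)=u^{1/(1-2^{-J})}$, which tends to $0$. Define
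\[
\eps_i=c_0\Lambda^{1-2^{-i}}\quad(0\le i\le J),\qquad\rho=\Big(\sum_{i=0}^J\frac1{\eps_i}\Big)^{-1}.
\]
Then $\eps_{i+1}=o(\eps_i)$ and $\eps_J=c_0u$, so $c_0u/q\le\rho\le c_0u$.

\paragraph{The graph.}
The centers form $q$ disjoint pairs, indexed by $0\le i\le J$. Pair $i$ is joined by an edge of weight $\eps_i$, and there are no other edges between centers. There is a single block of $N$ leaves, with $D=1/(100\rho)$ and thus $w=D/N=o(1)$. Each leaf is joined to each center $c$ of pair $i$ with weight
\[
b_c=\frac{\rho(1+\eps_i)}{2\eps_i}\le1.
\]
Hence $\|b\|_1=1+q\rho$ and $\zeta=q\rho$. Suppose the centers of pair $i$ play $1/(1+\eps_i)$ and the leaves play $0$. Then every vertex receives exactly $1$, so $\OPTS\le2q$.

Consider a persuasive scheme of cost at most $\rho N$. We show that it uses at least $J+2$ signals. This suffices, since $\rho N=\Omega_J(n^{1-\gamma_J})$.

\paragraph{Every center has a high signal.}
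Conditions~\eqref{eq:hyp} hold for large $n$, because $\rho\to0$ and $\rho^2N\to\infty$. Here $\psi=(5+2q)\rho\le5q\rho$. By Lemma~\ref{lem:rigid}(i),
\[
\Pr[z>25q\rho]\le\frac1{10}+\frac{2\psi}{25q\rho}\le\frac12.
\]
Now $z=\sum_cb_c(1-x_c)-q\rho$. So with probability at least $1/2$, for every $i$, both centers of pair $i$ have signals at least $1-\tau_i$, where $\tau_i=52q\eps_i\le1/100$.

\paragraph{Every scale needs its own signal.}
Fix $i<J$, and suppose that no signal lies in $[1-\tau_i,1-\tau_{i+1})$. Write $\tau=\tau_{i+1}=o(\eps_i)$. With probability at least $1/2$, both centers of pair $i$ then have signals at least $1-\tau$. In that event each of them contributes at least $(1-\tau)(1+\eps_i)-1\ge\eps_i/2$ to~\eqref{eq:high}. So the positive terms of~\eqref{eq:high} have expected sum at least $\eps_i/2$.

The negative terms come from centers and from $\tau$-deficient leaves. By Lemma~\ref{lem:rigid}(ii), their expected sum has absolute value at most
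\[
\tau k+4\psi\tau\Big(1+\frac{2\tau N}D\Big)\le o(\eps_i)+4000q\,\rho^2N\tau^2.
\]
We have $\rho^2N\le c_0^2/\Lambda$ and $\eps_{i+1}^2=c_0\Lambda\eps_i$. The last term is therefore at most $4000qc_0(52qc_0)^2\eps_i<\eps_i/4$. This contradicts~\eqref{eq:high}.

Thus each of the $J$ disjoint intervals $[1-\tau_i,1-\tau_{i+1})$ contains a signal, and so does $[1-\tau_J,1]$. One more signal lies below $1/2$, since the cost is less than $n/2$.
\end{proof}

\section{Strict Improvement upon Full Revelation}\label{sec:signals}

\subsection{$n$ signals suffice}
Let $\theta$ be an optimal stable vector, and assume $\OPT<\OPTS$. As observed in~\cite[Lemma 5.7]{HQY25}, we have $W\theta\ne\one$. Indeed, otherwise every feasible $\theta'$ would satisfy $\|\theta'\|_1=\theta^\top W\theta'\ge\|\theta\|_1$. It follows that $\one^\top W\theta>n$ and, by stability, that $\theta$ has a zero entry.

Use the labeling $\theta$ with probability $n/(\one^\top W\theta)<1$, and the all-zero labeling otherwise. This scheme is balanced and has total slack $0$, so it is persuasive. It uses at most $n$ signals and costs less than $\OPTS$. This proves the first half of Theorem~\ref{thm:signals}.

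\subsection{$n-1$ signals are necessary}
The graph has $h=n-2\ge4$ centers and two nonadjacent leaves. We first choose its weights up to a final perturbation.

\begin{lemma}\label{lem:weights}
There are a vector $\theta\in(0,1)^h$ with distinct entries, a positive definite matrix $A$ with unit diagonal and other entries in $(0,1)$, and vectors $b_1,b_2\in(0,1)^h$ with the following properties. Here $K=\|\theta\|_1$, and $M$ is the matrix with columns $b_1,b_2$.
\begin{enumerate}
\item[(i)] $A\theta=\one$ and $b_1^\top\theta=b_2^\top\theta=1$.
\item[(ii)] $A\one+b_1+b_2=(n/K)\one$, and $1+\|b_i\|_1<n/K$ for $i=1,2$.
\item[(iii)] All entries of the $2\times2$ matrix $M^\top A^{-1}M-I$ lie in $(0.9p,1.1p)$, where $p=1/(2h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A^0=(I+\one\one^\top)/2$ and $\theta^0=\frac2{h+1}\one$, so that $A^0\theta^0=\one$. For $\theta$ near $\theta^0$, put $e_v=\theta_v(1-(A^0\theta)_v)$. Define $A_{vv}=1$ and
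\[
A_{vv'}=\frac12+\frac1{\theta_v\theta_{v'}}\Big(\frac{e_v+e_{v'}}{h-2}-\frac{\sum_je_j}{(h-1)(h-2)}\Big)\qquad(v\ne v').
\]
Summed over $v'\ne v$, the bracket equals $e_v$. Hence $A\theta=\one$. Next, let
\[
\xi=\frac1{2(h+1)}\Big(\frac1{\theta_1},\frac1{\theta_2},-\frac1{\theta_3},-\frac1{\theta_4},0,\dots,0\Big),\qquad
b_{1,2}=\frac12\Big(\frac nK\one-A\one\Big)\pm\xi.
\]
Then $\xi^\top\theta=0$ and $b_i^\top\theta=(n-h)/2=1$. So all equalities in the lemma hold for every $\theta$ near $\theta^0$.

Apart from distinctness, the remaining requirements are open conditions, and our construction is continuous in $\theta$. We check them at $\theta^0$. There $A=A^0$ and
\[
\xi=\tfrac14(1,1,-1,-1,0,\dots,0),\qquad b_{1,2}=\omega\one\pm\xi,\qquad\omega=\frac{h+1}{2h}.
\]
The entries of $b_i$ lie in $[1/4,7/8]$, and $n/K-1-\|b_i\|_1=1/h>0$. Moreover, $A^{-1}b_{1,2}=\frac1h\one\pm2\xi$. This gives $b_i^\top A^{-1}b_i=\omega+\frac12$ and $b_1^\top A^{-1}b_2=\omega-\frac12$, so every entry of $M^\top A^{-1}M-I$ equals $p$. Any $\theta$ with distinct entries that is close enough to $\theta^0$ therefore works.
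\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:signals}]
Fix the data of Lemma~\ref{lem:weights}. For small $\eta>0$, let $M_\eta$ have columns $(1+\eta)b_1$ and $(1+2\eta)b_2$, and let
\[
W=\begin{pmatrix}A&M_\eta\\M_\eta^\top&I\end{pmatrix}.
\]
Asymptotic notation refers to $\eta\to0$. We write labelings as $s=(x,t)$ with $t\in[0,1]^2$. By (i), the vector $(\theta,0,0)$ is stable, so $\OPTS\le K$.

\paragraph{Cheap schemes are nearly deterministic.}
Consider a persuasive scheme with $\Cost\le K$. By (ii), there is $g>0$, independent of $\eta$, such that centers have degree at most $n/K+O(\eta)$ and leaves have degree at most $n/K-g+O(\eta)$. So~\eqref{eq:first} gives
\[
n\le\frac nK\,\Cost-g\,\E\|t\|_1+O(\eta).
\]
Hence $\E\|t\|_1=O(\eta)$ and $\E\|x\|_1\ge K-O(\eta)$. By~\eqref{eq:second}, $\E[x^\top Ax]\le\E[s^\top Ws]\le K$. Using $A\theta=\one$, we conclude that
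\[
\E\big[(x-\theta)^\top A(x-\theta)\big]=\E[x^\top Ax]-2\,\E\|x\|_1+K=O(\eta).
\]
Since $A$ is positive definite, some labeling in the support lies within distance $O(\sqrt\eta)$ of $(\theta,0,0)$. The implied constant does not depend on the scheme. For small $\eta$, this labeling has at least $h+1=n-1$ distinct entries.

\paragraph{The gap between the benchmarks.}
It remains to show that $\OPTIR<\OPTS$. For $t\in\R^2$, the unique vector with leaf efforts $t$ under which every center receives exactly $1$ is
\[
y(t)=\big(\theta-A^{-1}M_\eta t,\ t\big).
\]
By (i), its entries sum to $K-\eta(t_1+2t_2)$. Under $y(t)$, leaf $i$ receives $1+i\eta-(Pt)_i$, where $P=M_\eta^\top A^{-1}M_\eta-I$. By (iii), the entries of $P$ lie in $(0.9p,1.1p)$ for small $\eta$.

An optimal stable vector is a deterministic persuasive scheme of cost at most $K$. By the previous step, it is close to $(\theta,0,0)$. All its centers therefore have positive effort, and it equals $y(t)$ for some $t\ge0$. Feasibility at leaf $1$ gives $t_1+t_2\le\eta/(0.9p)$. Leaf $2$ then receives at least $1+2\eta-\frac{11}9\eta>1$, so stability forces $t_2=0$. Hence
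\[
\OPTS\ge K-\frac{\eta^2}{0.9p}.
\]
On the other hand, for $t=(0,\eta/(1.1p))$ and small $\eta$, the vector $y(t)$ is feasible and lies in $[0,1]^n$. Therefore
\[
\OPTIR\le K-\frac{2\eta^2}{1.1p}<\OPTS.\qedhere
\]
\end{proof}

\end{document}
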